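\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PSL}{\widetilde{\mathrm{SL}}_2(\mathbb{R})}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\title{An elementary proof of the asymptotic theorem in $\PSL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Castro-Infantes' non-existence theorem for the asymptotic Plateau problem in $\PSL$, with the sharp height $\sqrt{1+4\tau^2}\,\pi$ and for every bundle curvature $\tau$. The original argument depends on minimal annuli produced by the Douglas criterion. The present one applies an inversion and then the second derivative test to two explicit functions.
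\end{abstract}

\maketitle

\section{Introduction}

The homogeneous space $\E(-1,\tau)$ fibers over the hyperbolic plane with constant bundle curvature $\tau\in\R$. It is $\h^2\times\R$ for $\tau=0$, and $\PSL$ with a left invariant metric otherwise. We write $\PSL$ in both cases, and we set
\[a=\sqrt{1+4\tau^2}.\]
We use the half space model $\{(x,y,t):y>0\}$ of Section~2, together with the product compactification. By a \emph{curve} we mean a finite union of pairwise disjoint Jordan curves in $\partial_\infty\PSL$. The asymptotic Plateau problem asks which curves are the asymptotic boundary $\partial_\infty M$ of a minimal surface $M$. The number $a\pi$ is a threshold for this problem, as the following results show.

\begin{itemize}
\item For $\tau=0$, Sa Earp and Toubiana \cite[Theorem 2.1]{ST} showed that $\partial_\infty M$ cannot touch a vertical line and turn back within a height less than $\pi$. Their proof slides a compact piece of a catenoid against $M$.
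\item For every $\tau$ there are minimal surfaces asymptotic to rectangles of any height greater than $a\pi$, see \cite{FP,ST}. Klaser, Menezes and Ramos \cite{KMR} used them to solve the problem for all tall curves.
\item Castro-Infantes \cite{CI} extended the theorem of Sa Earp and Toubiana to every $\tau$, with $a\pi$ in place of $\pi$.
\end{itemize}

The last of these results is the subject of this note.

\begin{theorem}[{\cite[Theorem 1.1]{CI}}]\label{t:main}
Let $\Gamma\subset\partial_\infty\PSL$ be a curve. Suppose that some subarc $\Gamma'\subset\Gamma$ and some vertical line $L\subset\partial_\infty\h^2\times\R$ satisfy the following conditions:
\begin{enumerate}
\item $\Gamma'$ meets $L$, but its endpoints do not belong to $L$;
\item $\Gamma'$ stays on one side of $L$;
\item $\Gamma'\subset\{(x,0,t): t_0<t<t_0+a\pi\}$ for some $t_0\in\R$.
\end{enumerate}
Then $\Gamma$ is not the asymptotic boundary of any properly immersed minimal surface $M\subset\PSL$, with or without finite boundary.
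\end{theorem}

As in the proofs in \cite{CI,ST}, the finite boundary $\partial M$ is understood not to accumulate at $\Gamma'\cap L$. This is automatic if $\partial M$ is compact. Some such convention is needed, since a union of small minimal disks can accumulate at any curve.

We deduce Theorem~\ref{t:main} from a local statement in which $\partial_\infty M$ need not be a curve.

\begin{theorem}\label{t:local}
Let $0<2h<a\pi$ and $S=\{(0,0,t):|t|\le h\}$. Let $M\subset\PSL$ be a properly immersed minimal surface whose finite boundary does not accumulate at $S$. Suppose that $\partial_\infty M$ contains neither endpoint of $S$ and that, for some $\delta>0$, it is disjoint from $\{(x,0,t):-\delta\le x<0,\ |t|\le h\}$. Then $\partial_\infty M\cap S=\emptyset$.
\end{theorem}

When $\tau\ne0$, the isometries that move a catenoid to the required place distort the coordinate $t$, and the argument of \cite{ST} breaks down. The proof in \cite{CI}, which is the only one we know, replaces catenoids by compact minimal annuli with boundary in two slices $\{t=\text{const}\}$. These annuli come from the Douglas criterion, and checking that criterion takes a delicate area estimate for a twisted catenoid.

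Our proof constructs no minimal surface. We cut out a piece of $M$ near $S$ and invert it about an ideal point lying just to the left of $S$. The resulting surface is bounded in the coordinates $(x,y,t)$, and its finite boundary is squeezed towards the line $x=y=0$. The inversion distorts heights by up to $4\pi|\tau|$, but a logarithmic barrier shows that the surface leaves a slab of height less than $a\pi$ only near that line. A second barrier shows that a surface in such a slab cannot reach far from so small a boundary. Only the second derivative test is needed; even the strong maximum principle is not used.

The ingredients have precedents. The advantage of the half space model in this problem was pointed out in \cite{CI}. The first barrier is the classical Phragm\'en--Lindel\"of device; for $\tau=0$ the graphs $t=\eta\log\sqrt{x^2+y^2}$ are in fact minimal, see \cite[Section 3]{ST}. The second barrier is a perturbation of the parabolic invariant minimal surfaces $y=d\cos(t/a)$, see \cite{CI,Pen}. For $\tau=0$, such surfaces, based at an ideal point outside the projection of $\Gamma$, serve as barriers in the proof of \cite[Corollary 2.1]{ST}. The annuli of \cite{CI} are also applied there to area minimizing surfaces and to a slab theorem, and we do not reprove those results.

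Section 2 sets up the model and the maximum principle, Section 3 introduces the two barriers, and Section 4 contains the proofs of the theorems.

\section{The space $\PSL$}

The half space model is $\{(x,y,t)\in\R^3:y>0\}$ with the metric
\[ds^2=\frac{dx^2+dy^2}{y^2}+\Big(dt-2\tau\frac{dx}{y}\Big)^2 .\]
We put $z=x+iy$. The plane $\{y=0\}$ is the vertical asymptotic boundary minus the line over $\infty$.

Translations in $x$ and in $t$, the dilations $(z,t)\mapsto(\lambda z,t)$ with $\lambda>0$, and the map $(x,y,t)\mapsto(-x,y,-t)$ are clearly isometries. So is the inversion $(z,t)\mapsto(-1/z,\,t+4\tau\arg z)$, because $z\mapsto-1/z$ is a hyperbolic isometry which pulls $dx/y$ back to $dx/y+2\,d(\arg z)$. Composing these maps we obtain, for each $\epsilon>0$, the isometry
\begin{equation}\label{e:inv}
I_\epsilon(z,t)=\Big(\frac{-\epsilon}{z+\epsilon},\ t+4\tau\arg(z+\epsilon)\Big),\qquad \arg\in[0,\pi].
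\end{equation}
It extends continuously to $\{y\ge0,\ z\ne-\epsilon\}$.

The vector fields $E_1=y\partial_x+2\tau\partial_t$, $E_2=y\partial_y$ and $E_3=\partial_t$ form an orthonormal frame. The volume form is $y^{-2}dx\,dy\,dt$, so their divergences are $0$, $-1$ and $0$. For a smooth function $F$ we write $F_i=E_iF$ and define
\begin{equation}\label{e:D}
\begin{split}
\D F&=|\nabla F|^2\Delta F-\nabla^2F(\nabla F,\nabla F)\\
&=\Big(\sum_iF_i^2\Big)\Big(\sum_iE_iF_i-F_2\Big)-\sum_{i,j}F_iF_j\,E_iF_j .
\end{split}
\end{equation}

\begin{lemma}\label{l:max}
If the restriction of $F$ to a minimal surface $M$ has a local maximum at an interior point $q$, then $\D F(q)\le0$.
\end{lemma}

\begin{proof}
We may assume $\nabla F(q)\neq0$. Then $n=\nabla F/|\nabla F|$ is normal to $M$ at $q$. Since $M$ is minimal, at $q$ we have $0\ge\Delta_MF=\Delta F-\nabla^2F(n,n)=\D F/|\nabla F|^2$.
\end{proof}

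\section{Two barriers}

On $\{y\ge0,\ z\neq0\}$ write $ax+iy=re^{i\theta}$ with $\theta\in[0,\pi]$, and let
\[\psi=\log r+\theta^2 .\]
Since $|z|\le r\le a|z|$, we have
\begin{equation}\label{e:psi}
\log|z|\le\psi\le\log|z|+C,\qquad\text{where } C=\log a+\pi^2 .
\end{equation}

\begin{lemma}\label{l:log}
There is $\eta_0>0$, depending only on $\tau$, such that for $0<\eta<\eta_0$ neither of the functions $\pm t+\eta\psi$ has a local maximum at an interior point of a minimal surface.
\end{lemma}

\begin{proof}
Let $F=\pm t+u(x,y)$. Then $(F_1,F_2,F_3)=(P,Q,\pm1)$, with $P=yu_x\pm2\tau$ and $Q=yu_y$. These functions do not depend on $t$, and
\[E_1P=y^2u_{xx},\quad E_2P=yu_x+y^2u_{xy},\quad E_1Q=y^2u_{xy},\quad E_2Q=Q+y^2u_{yy}.\]
Thus \eqref{e:D} becomes the usual minimal graph operator:
\[y^{-2}\,\D F=(1+Q^2)u_{xx}-2PQ\,u_{xy}+(1+P^2)u_{yy}-Pu_xu_y-Qu_y^2 .\]
Take $u=\eta\psi$ with $0<\eta\le1$. By homogeneity, the first derivatives of $u$ are $O(\eta/r)$ and its second derivatives are $O(\eta/r^2)$, with constants depending only on $\tau$. As $y\le r$, we get $P=\pm2\tau+O(\eta)$ and $Q=O(\eta)$. The Euclidean Laplacian of $\psi$ in the variables $(ax,y)$ is $2/r^2$, and therefore
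\[y^{-2}\,\D F=\eta(\psi_{xx}+a^2\psi_{yy})+O(\eta^2/r^2)=\frac{2a^2\eta+O(\eta^2)}{r^2}.\]
This is positive for small $\eta$, and Lemma~\ref{l:max} applies.
\end{proof}

The threshold $a\pi$ enters only through the next lemma.

\begin{lemma}\label{l:cos}
Let $0<2H<b\pi<a\pi$. There is $\mu>0$ such that, for every $x_0\in\R$, the function
\[G=\frac{y^2}{\cos^2(t/b)}-\mu^2(x-x_0)^2\]
has no positive local maximum at an interior point $q$ of a minimal surface with $|t(q)|\le H$.
\end{lemma}

\begin{proof}
Suppose that $q$ is such a maximum and let $c=G(q)>0$. Put
\[\phi(x)=\sqrt{c+\mu^2(x-x_0)^2},\qquad k(x)=-\log\phi(x),\qquad g(t)=-\log\cos(t/b).\]
Near $q$ the inequality $G\le c$ is equivalent to $F:=\log y+g(t)+k(x)\le0$, and $F(q)=0$. So $F$ also has a local maximum on the surface at $q$.

With $p=yk'$ we have $(F_1,F_2,F_3)=(p+2\tau g',\,1,\,g')$, and
\begin{align*}
\sum_iE_iF_i-F_2&=y^2k''+a^2g''-1,\\
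\sum_{i,j}F_iF_j\,E_iF_j&=F_1^2\,y^2k''+F_1p+(2\tau F_1+F_3)^2g''.
\end{align*}
Substitute these in \eqref{e:D}, and use the identities $a^2|\nabla F|^2-(2\tau F_1+F_3)^2=a^2+p^2$ and $g''=(g')^2+b^{-2}$. The result is
\begin{equation}\label{e:DF}
\D F=\frac{a^2}{b^2}-1+(g''-2)p^2-6\tau g'p+\big(1+(g')^2\big)y^2k''.
\end{equation}
Now $k'=-\mu^2(x-x_0)/\phi^2$ and $k''=\mu^2(\mu^2(x-x_0)^2-c)/\phi^4$, so $|k'|\le\mu/\phi$ and $|k''|\le\mu^2/\phi^2$. At $q$ we have $y=\phi\cos(t/b)\le\phi$, whence $|p|\le\mu$ and $|y^2k''|\le\mu^2$. Moreover $g'$ and $g''$ are bounded on $[-H,H]$. Since $b<a$, \eqref{e:DF} gives $\D F(q)>0$ whenever $\mu$ is below a positive constant that depends only on $\tau$, $b$ and $H$. This contradicts Lemma~\ref{l:max}.
\end{proof}

\section{Asymptotic theorems}

\begin{proof}[Proof of Theorem \ref{t:local}]
Suppose that $(0,0,t_*)\in\partial_\infty M$ with $|t_*|<h$. Let $\overline M$ be the Euclidean closure of $M$ in $\{y\ge0\}$. As $M$ is proper, it is obtained from $M$ by adding the points of $\partial_\infty M$ in $\{y=0\}$. By the hypotheses we can decrease $\delta$ so that the box
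\[B=\{y\ge0,\ |z|\le\delta,\ |t|\le h\}\]
does not meet $\partial M$, and $\overline M\cap B$ has no point with $|t|=h$. Each point of the compact set $\overline M\cap B$ is then of one of three kinds:
\begin{itemize}
\item an \emph{ideal point}, with $y=0$, and hence $0\le x\le\delta$;
\item a \emph{rim point}, with $y>0$ and $|z|=\delta$;
\item an \emph{inner point}, which is interior both to $M$ and to $B$.
\end{itemize}

For $0<\epsilon<\delta$ the set $\overline M\cap B$ avoids the line $z=-\epsilon$. Hence
\[K=I_\epsilon(\overline M\cap B)\]
is a compact subset of $\{y\ge0,\ z\ne0\}$. We keep the three names for the images of the points. Around an inner point, $K$ coincides with the minimal surface $I_\epsilon(M)$. From \eqref{e:inv} we read off the following facts:
\begin{enumerate}
\item[(a)] the ideal points of $K$ satisfy $y=0$, $|z|\le1$ and $|t|\le h$;
\item[(b)] the rim points of $K$ satisfy $|z|\le\rho:=\epsilon/(\delta-\epsilon)$ and $|t|\le h+4\pi|\tau|$;
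\item[(c)] the point $I_\epsilon(0,0,t_*)=(-1,0,t_*)$ is a limit of inner points of $K$.
\end{enumerate}

Fix $H$ and $b$ with $2h<2H<b\pi<a\pi$, and let $\mu$ be given by Lemma~\ref{l:cos}. Choose $\sigma\in(0,\frac14)$, then $\eta\in(0,\eta_0)$, and finally $\epsilon$, so small that
\begin{equation}\label{e:const}
\frac{\sigma}{\cos(H/b)}<\frac\mu4,\qquad \eta(C-\log\sigma)\le H-h,\qquad \rho<\sigma,\qquad 4\pi|\tau|+\eta\log\rho\le0 .
\end{equation}

\begin{claim}\label{c:slab}
The compact set $K'=K\cap\{|z|\ge\sigma\}$ lies in the slab $\{|t|\le H\}$.
\end{claim}

Indeed, by Lemma~\ref{l:log} each of the continuous functions $\pm t+\eta\psi$ attains its maximum over $K$ at an ideal point or at a rim point. At an ideal point its value is at most $h+\eta C$, by (a) and \eqref{e:psi}. At a rim point its value is at most $h+4\pi|\tau|+\eta(\log\rho+C)\le h+\eta C$, by (b), \eqref{e:psi} and \eqref{e:const}. Since $\psi\ge\log|z|$, it follows that
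\[|t|\le h+\eta(C-\log|z|)\quad\text{on }K.\]
For $|z|\ge\sigma$ the right hand side is at most $H$, which proves the claim.

By (c), $K'$ contains an inner point $q_0=(x_0,y_0,s_0)$ with $x_0<-\frac12$. Let $G$ be the function of Lemma~\ref{l:cos} for this $x_0$. By Claim~\ref{c:slab}, $G$ is continuous on $K'$, so it attains its maximum over $K'$ at some point $q$, and $G(q)\ge G(q_0)>0$. The point $q$ is not ideal, because $G\le0$ on $\{y=0\}$. It is not a rim point, because $\rho<\sigma$. Nor does it satisfy $|z|=\sigma$, because at such points of $K'$
\[\frac{y}{\cos(t/b)}\le\frac{\sigma}{\cos(H/b)}<\frac\mu4<\mu|x-x_0|,\]
so that $G<0$. Therefore $q$ is an inner point with $|z|>\sigma$, and $G$ has a positive local maximum on $I_\epsilon(M)$ at $q$. This contradicts Lemma~\ref{l:cos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that $\partial_\infty M=\Gamma$. After a translation in $x$, and the isometry $(x,y,t)\mapsto(-x,y,-t)$ if necessary, we have $L=\{x=y=0\}$ and $\Gamma'\subset\{x\ge0\}$.

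Let $J=\{(0,0,t):\alpha\le t\le\beta\}$ be a connected component of $\Gamma'\cap L$, possibly a single point. By (3), $\beta-\alpha<a\pi$. By (1), $J$ is disjoint from the closure of $\Gamma\setminus\Gamma'$. Hence there is $\delta>0$ such that $\beta-\alpha+2\delta<a\pi$ and $\Gamma$ coincides with $\Gamma'$ in the rectangle
\[\{(x,0,t):|x|\le\delta,\ \alpha-\delta\le t\le\beta+\delta\}.\]
Since $J$ is a component of $\Gamma'\cap L$, there are $t_1\in(\alpha-\delta,\alpha)$ and $t_2\in(\beta,\beta+\delta)$ such that neither $(0,0,t_1)$ nor $(0,0,t_2)$ lies on $\Gamma$. Translate vertically so that $t_2=-t_1=h$. Then $2h<a\pi$, and all the hypotheses of Theorem~\ref{t:local} hold. Thus $\Gamma\cap S=\emptyset$, which is absurd because $J\subset\Gamma\cap S$.
\end{proof}

\begin{remark}
We used only that $J$ has length less than $a\pi$ and that, near $J$, the curve $\Gamma$ stays on one side of $L$. These conditions do not depend on the model. Indeed, the isometry from the cylinder model to the half space model \cite[Proposition 2.1]{CI} can be chosen so that $L$ is not sent to the line over $\infty$. It then extends near $L$ to a homeomorphism of the asymptotic boundaries that carries vertical lines to vertical lines by translations. So Theorem~\ref{t:main} also holds when the slab in (3) is taken in the cylinder model.
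\end{remark}

\begin{thebibliography}{KMR}

\bibitem[CI]{CI} J.\ Castro-Infantes.
\newblock On the asymptotic Plateau problem in $\PSL$.
\newblock arXiv:2002.10911 [math.DG].

\bibitem[FP]{FP} A.\ Folha, C.\ Pe\~nafiel.
\newblock Minimal graphs in $\widetilde{\mathrm{PSL}}_2(\mathbb{R},\tau)$.
\newblock \emph{Mat.\ Contemp.} 43 (2014), 111--132.

\bibitem[KMR]{KMR} P.\ Klaser, A.\ Menezes, A.\ Ramos.
\newblock On the asymptotic Plateau problem for area minimizing surfaces in $\mathbb{E}(-1,\tau)$.
\newblock \emph{Ann.\ Global Anal.\ Geom.} 58 (2020), no.\ 1, 1--17.

\bibitem[P]{Pen} C.\ Pe\~nafiel.
\newblock Invariant surfaces in $\widetilde{\mathrm{PSL}}_2(\mathbb{R},\tau)$ and applications.
\newblock \emph{Bull.\ Braz.\ Math.\ Soc.\ (N.S.)} 43 (2012), no.\ 4, 545--578.

\bibitem[ST]{ST} R.\ Sa Earp, E.\ Toubiana.
\newblock An asymptotic theorem for minimal surfaces and existence results for minimal graphs in $\h^2\times\R$.
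\newblock \emph{Math.\ Ann.} 342 (2008), no.\ 2, 309--331.

\end{thebibliography}

\end{document}
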